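# Optimum Statistics of Spinons and Holons on the Square Lattice: Exact Results in the Mean Field Theory of the $t$-$J$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The optimum exchange statistics $\alpha$ of holons and spinons in the mean field theory of the $t$-$J$ model is studied analytically. Basco, Kohno, Fukuyama and Baskaran found numerically that intermediate statistics is present or absent according to which of two continuum relations between $\alpha$ and the exclusion statistics $g$ is assumed. They left the effects of the lattice and of the hard cores open. Here the relation for anyons on the square lattice is obtained exactly at all temperatures, in terms of theta functions. It is never $g=\alpha$, and it tends to $g=\alpha(2-\alpha)$ at low temperature. With this limiting relation, the $g$-on free energy is proved to be strictly concave in $\cos\pi\alpha$ for every $T$, every $J$ and all doping rates $\delta\le1/2$, so that intermediate statistics is not even metastable. The same holds with the exact relation at low temperature. When the $g$-on's are replaced by true hard-core anyons, intermediate statistics is excluded at every doping rate as long as the order parameters are small. The boundary between slave fermion and slave boson at the continuous onset of the uniform RVB state is then found in closed form. For $t/J=4$ it lies at $\delta=0.038$, instead of about $0.41$.

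## 1. Introduction

In slave-particle theories of the $t$-$J$ model for the cuprates$^{1)}$ the electron is split into a holon and a spinon. The holon may be a boson,$^{2)}$ a fermion,$^{3)}$ or in two dimensions an anyon,$^{4)}$ provided that the spinon has the complementary statistics. These choices are equivalent in an exact treatment but not in a mean field approximation, and one has to ask which is best.

Basco, Kohno, Fukuyama and Baskaran$^{5)}$ (BKFB) made this a variational problem. They gave the holons exchange statistics $\alpha$ and the spinons $1-\alpha$, treated both as free particles with exclusion statistics$^{6,7)}$ $g(\alpha)$, or $g$-on's, and minimized the free energy numerically. Slave fermion ($\alpha=1$) was favored at low doping and slave boson ($\alpha=0$) at high doping. What lay between depended on the assumed relation. For $g=\alpha$ (Case 1)$^{8)}$ an intermediate phase appeared, at $0.351<\delta<0.392$ for $T=0$ and $t/J=4$. For $g=\alpha(2-\alpha)$ (Case 2)$^{9)}$ none was found. BKFB noted that both relations come from the continuum, and they called for the lattice and temperature dependences. They also expected that the neglected hard cores would widen the intermediate phase.

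Related work does not decide this question. Mori's variational study$^{10)}$ of the $U=\infty$ Hubbard model is a continuum theory. Ichinose, Matsui and Sakakibara$^{11)}$ argued from gauge dynamics that spinons are bosons near half-filling. Marchetti *et al.*$^{12)}$ obtained $g=1/2$ for semionic holons, but from an incompressible Hall system and with $\alpha$ fixed in advance. To my knowledge the second virial coefficient of free anyons has been known exactly only in the continuum.$^{13)}$

In this paper the lattice and the hard cores are both taken into account, and the answer is found to be governed by concavity in
$$c=\cos\pi\alpha .$$
Two known ideas are used. One is the equivalence of $g$-on's and bosons for a constant density of states,$^{14)}$ which is applied here to a superposition of finite flat bands. The other is Budd's elliptic solution for the winding of isotropic lattice walks.$^{15)}$ Two moving anyons require anisotropic weights and half-turns, and a direct derivation is given for that case. A similar elliptic spectrum occurs for Gaussian corner transfer matrices.$^{16)}$

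Section 2 defines the model. The results and their proofs are in Sec. 3. Section 4 summarizes them and states their limits.

## 2. Model and Formulation

### *2.1) The $g$-on Free Energy*

We consider the uniform RVB ($u$-RVB) state of Ref. 5 on the square lattice, with $t>0$ and $\tilde J=3J/8\ge0$. Brackets denote the Brillouin zone average. The density of states of $\gamma=\cos k_x+\cos k_y$ is
$$\rho(\gamma)=\pi^{-2}K\big(\sqrt{1-\gamma^2/4}\big),\qquad |\gamma|\le2,$$
where $K$ is the complete elliptic integral. It is even, decreases with $|\gamma|$, and has $\rho(2)=1/2\pi$.

The free energy per site $F$ is the minimum of
$$\mathcal F=-4t\chi_h\chi_s-2\tilde J\chi_s^2-T(S_h+2S_s)\tag{2.1}$$
over distributions $0\le n_\nu\le1/g_\nu$ ($\nu=h,s$) with $\langle n_h\rangle=\delta$ and $\langle n_s\rangle=\delta_s\equiv(1-\delta)/2$. Here $\chi_h=\frac12\langle\gamma n_h\rangle$, $\chi_s=\langle\gamma n_s\rangle$, and
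$$S_\nu=\langle\sigma(n_\nu,1-g_\nu n_\nu)\rangle,\qquad \sigma(a,b)=(a+b)\ln(a+b)-a\ln a-b\ln b .\tag{2.2}$$
The function $\sigma$ is concave and homogeneous of degree one. For $g_\nu>0$ the minimum exists by weak compactness, and the Bose value $g_\nu=0$ is understood as a limit. A shift of momenta by $(\pi,\pi)$ reverses the sign of $\chi_\nu$, so we may take $\chi_h,\chi_s\ge0$.

For $T>0$ the minimum has Wu's form,$^{7)}$
$$n=\frac{m}{1+gm},\qquad \ln m-(1-g)\ln(1+m)=X\equiv\frac{\mu_\nu+2t_\nu\gamma}{T},\tag{2.3}$$
with $t_h=t\chi_s$ and $t_s=t\chi_h+\tilde J\chi_s$. These are the self-consistent equations of BKFB. At $T=0$ one has $n=\theta(\gamma-\gamma_F)/g$ and $\chi_h,\chi_s>0$.

### *2.2) Anyons on the Lattice*

The particles which the $g$-on's are meant to represent are lattice anyons.$^{17)}$ Take a square of $N$ sites with open boundaries and at most one particle per site. Let $V$ be the sum of all nearest-neighbor hops. Each hop carries the phase $e^{i\alpha\vartheta}$, where $\vartheta$ is the total signed angle that it subtends at the other particles. The Hamiltonian is $-t_\nu V$, and we write $x=t_\nu/T$.

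A closed sequence of hops has the phase $e^{i\pi\alpha W}$, where the integer $W$ is the net number of exchanges. Together with its reverse it contributes $\cos\pi\alpha W$, a polynomial of degree $|W|$ in $c$. Hard-core bosons have $c=1$ and free fermions have $c=-1$. The spinons have $-c$ when the holons have $c$.

### *2.3) Assignment of Exclusion Statistics*

As in Refs. 5 and 9, $g$ is defined by matching the second cluster coefficient. For $g$-on's in the tight-binding band, Eq. (2.3) gives the coefficient $(\frac12-g)I_0(4x)^2$, where $I_0$ is the modified Bessel function. If $Z_2(\alpha)$ is the two-anyon partition function, the lattice assignment is therefore
$$1-g(\alpha,x)=\frac1{I_0(4x)^2}\lim_{N\to\infty}\frac{Z_2(\alpha)-Z_2(1)}{N}.\tag{2.4}$$

## 3. Results

### *3.1) $T=0$ and Finite Temperature*

We first solve the problem of intermediate statistics for a whole class of assignments.

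**Result 1.** *Let $g_h=G_h(c)$ and $g_s=G_s(-c)$. Suppose that each $G$ is continuous on $[-1,1]$, and that for $|c|<1$ it is $C^2$ with*
$$0<G<1,\qquad G'<0,\qquad -G''>\frac\pi2\,G'^2 .\tag{3.1}$$
*Then $F$ is strictly concave in $c$ for all $T\ge0$, $J\ge0$ and $0<\delta\le1/2$. In particular $F$ has no local minimum at $0<\alpha<1$.*

The proof deforms the equilibrium state at one value of $c$ into trial states at neighboring values.

*(a) Flat bands.* Because $\rho$ is even and decreases with $|\gamma|$,
$$\rho(\gamma)=\int\omega(dr)\,\frac{\theta(r-|\gamma|)}{2r}$$
for a probability measure $\omega$ on $(0,2]$. Take one species at the minimum, with $0<g\le1$ and density $\bar n\le1/2$. Let $f_r$ be the mean of $n$ over the flat band $|\gamma|<r$. We claim that
$$gf_r\le\tfrac12,\qquad f_r\le\tfrac\pi4,\qquad\text{and hence}\qquad\eta_r\equiv\frac{f_r}{1-gf_r}\le\frac\pi2 .\tag{3.2}$$
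It is enough to prove the first inequality and that $f_r$ is nondecreasing in $r$. The second then follows from $\bar n\ge4\rho(2)f_2=2f_2/\pi$.

At $T=0$ we have $\gamma_F\ge0$ and $gf_r=\max(0,r-\gamma_F)/2r$, so both properties hold. They are trivial if $t_\nu=0$.

Otherwise put $X=X_0+y$ with $y=2t_\nu\gamma/T$. Equation (2.3) gives $1/m\le e^{-X}$, so $n\ge1/(e^{-X}+1)$. Thus $\bar n\le1/2$ forces $X_0\le0$. With $m_\pm=m(X_0\pm y)$, define
$$h(y)=gn(X_0+y)+gn(X_0-y)-1=\frac{g^2m_+m_--1}{(1+gm_+)(1+gm_-)} .$$
Since $X$ is a concave increasing function of $\ln m$, both $\ln m$ and $m$ are convex in $X$. The numerator and the denominator are therefore nondecreasing for $y\ge0$. It follows that $h$ is nondecreasing while it is negative, and that once nonnegative it remains so.

For $X_0=0$ the identity $n\,dX=d\ln(1+m)$ gives
$$\int_0^Rh\,dy=\ln\Big(1+\frac1{m(R)}\Big)-g\ln\big(1+m(-R)\big),$$
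which tends to zero as $R\to\infty$. By the sign pattern of $h$, the integral is then nonpositive for every $R$. Lowering $X_0$ only decreases it.

The mean of $h$ over $[0,R]$, with $R=2t_\nu r/T$, equals $2gf_r-1$. Hence $gf_r\le1/2$. This mean is nondecreasing in $R$, because $h(R)$ never lies below it. This proves (3.2).

*(b) Change of $g$.* On the flat band $r$ put $\gamma=r(1-2u)$, $0\le u\le1$, and $\mathcal N(u)=\int_0^un\,du$. For a new parameter $\tilde g\in(0,1]$ define
$$\kappa=\frac{1-\tilde gf_r}{1-gf_r}=1-(\tilde g-g)\eta_r,\qquad\tilde u=\kappa(u-g\mathcal N)+\tilde g\mathcal N,\qquad\tilde n\,d\tilde u=n\,du .$$
The map $u\mapsto\tilde u$ is an increasing bijection of $[0,1]$, and $(1-\tilde g\tilde n)d\tilde u=\kappa(1-gn)du$. Thus $\tilde n$ is an allowed distribution with the same filling. From $\int n\mathcal N\,du=f_r^2/2$ and the homogeneity of $\sigma$,
$$\int(1-2\tilde u)\tilde n\,d\tilde u=\kappa\int(1-2u)n\,du,\qquad\int\sigma(\tilde n,1-\tilde g\tilde n)\,d\tilde u=\int\sigma\big(n,\kappa(1-gn)\big)\,du .\tag{3.3}$$

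We carry this out in every flat band and, at each $\gamma$, average the resulting distributions with weight $\omega(dr)\theta(r-|\gamma|)/[2r\rho(\gamma)]$. The density is unchanged. The new order parameter $\hat\chi(\tilde g)$ is the sum of the flat-band contributions. By concavity, the new entropy is at least the sum $\hat S(\tilde g)$ of the flat-band entropies, with equality at $\tilde g=g$.

Each band contributes a nonnegative amount to $\chi$, because $n$ is nondecreasing in $\gamma$. Therefore, at $\tilde g=g$,
$$\hat\chi''=0,\qquad0\le-\hat\chi'\le\tfrac\pi2\hat\chi .$$
For the entropy put $b=1-gn$. At $\kappa=1$,
$$\partial_\kappa\sigma(n,\kappa b)=b\ln(1+n/b)\ \ge\ \frac{nb}{n+b}=-\partial_\kappa^2\sigma(n,\kappa b).$$
With (3.2), we find that both $Y=\ln\hat\chi$ and $Y=\hat S$ obey
$$Y'\le0,\qquad Y''\ge\tfrac\pi2Y' .\tag{3.4}$$
If $\chi=0$, then $\hat\chi\equiv0$ and the terms containing it are simply omitted. The same deformation shows that $F$ is Lipschitz in $(g_h,g_s)$, so $F$ is continuous on $-1\le c\le1$.

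*(c) Concavity.* Set $\tilde g=G(\pm c)$, and let $c_0\in(-1,1)$ be the starting point. There (3.1) and (3.4) give
$$\frac{d^2Y}{dc^2}=Y''G'^2+Y'G''\ge|Y'|\Big(-G''-\frac\pi2G'^2\Big)\ge0 .\tag{3.5}$$
The products $\hat\chi_h\hat\chi_s$ and $\hat\chi_s^2$ are exponentials of sums of such functions, so they too have nonnegative second derivatives.

The last inequality in (3.5) is strict for $\hat S$ when $T>0$, and for $\ln\hat\chi$ when $T=0$. Inserting $\hat\chi_\nu$ and $\hat S_\nu$ in (2.1) thus gives a function which lies above $F$, touches it at $c_0$, and has a negative second derivative there. Consequently $F$ minus an affine function can have no interior local minimum. A continuous function with this property is strictly concave. ∎

Case 2 belongs to this class. With $z=\pi(1-\alpha)$ we have $G=1-z^2/\pi^2$ and $c=-\cos z$, so that
$$-\frac{G''}{G'^2}=\frac{\pi^2}2\,\frac{1-z\cot z}{z^2}\ \ge\ \frac{\pi^2}6>\frac\pi2 .\tag{3.6}$$

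BKFB suggested the simpler criterion that $g_h+g_s>1$ forbids intermediate statistics. That criterion is not sufficient. Where Case 1 has a minimum strictly below both endpoints, this remains true for $g=\alpha+\epsilon\alpha(1-\alpha)$ with small $\epsilon>0$, although then $g_h+g_s>1$. A quantitative condition such as (3.1) is needed.

### *3.2) Effect of the Lattice*

We next evaluate (2.4). For $|Q_1|,|Q_2|<\pi$ let $\tau_i=2\cos(Q_i/2)$ and $E_0=2(\tau_1+\tau_2)$. For $E>E_0$ let
$$k^2=\frac{16\tau_1\tau_2}{E^2-4(\tau_1-\tau_2)^2},\qquad k'=\sqrt{1-k^2},\qquad q=e^{-\pi K(k')/K(k)} .$$

**Result 2.** *For all $x>0$,*
$$1-g(\alpha,x)=\frac1{I_0(4x)^2}\int\frac{d^2Q}{(2\pi)^2}\,\Delta_Q(x),\tag{3.7}$$
*where $\Delta_Q$ is determined by*
$$\Lambda(E)\equiv\int_0^\infty\frac{dx}x\,e^{-Ex}\Delta_Q(x)=\ln\frac{\sin(\pi\alpha/2)\,\theta_2(0,q)}{\theta_1(\pi\alpha/2,q)} .\tag{3.8}$$
*Moreover, with $v=\cos^2(\pi\alpha/2)=(1+c)/2$,*
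$$1-g=A(v)=\sum_{m\ge1}A_m(x)\,v^m,\qquad A_m>0,\qquad A(1)\le1 .\tag{3.9}$$

*(a) Relative motion.* Expand $Z_2$ in powers of $x$. The relative coordinate moves on $\mathbb Z^2\setminus\{0\}$, with opposite points identified. Each of its steps can be made by either particle, and the two choices shift the center of mass by $\pm1/2$. We impose the return of the center of mass by integrating over the total momentum $Q$. Horizontal and vertical steps then have weights $\tau_1$ and $\tau_2$.

This gives (3.7) with $\Delta_Q=\sum_Md_Mx^M/M!$. Here $d_M$ is the weighted sum of $\cos\pi\alpha W-(-1)^W$ over rooted closed walks of $M$ steps. Only walks with $W\neq0$ contribute, and these stay within distance $M$ of the origin. Hence
$$|d_M|\le2(2M+1)^2E_0^M,\qquad\Lambda=\sum_M\frac{d_M}{ME^M}.\tag{3.10}$$

Cut each such walk at its visits to the axis $\{(l,0):l\ge1\}$. A piece is either a step along the axis or an excursion into a half-plane. An excursion ends at $(l',0)$ without exchange, or at $(-l',0)$ with exchange $\pm1$ according to the half-plane.

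Give each step an extra factor $1/E$, and let $e_l$ be the total weight of the excursions into one half-plane with displacement $l$. With $\Omega=E-\tau_1(z+1/z)$, the first-return relation gives
$$\sum_le_lz^l=\frac{\Omega-\varphi(z)}{2E},\qquad\varphi(z)=\sqrt{\Omega^2-4\tau_2^2}=\sum_l\varphi_lz^l .$$
The transfer matrix of one piece is
$$(\mathsf P_c)_{ll'}=(\tau_1/E)\,\delta_{|l-l'|,1}+2e_{l-l'}+2c\,e_{l+l'} .$$
Equivalently,
$$E(1-\mathsf P_c)=\mathsf T+c\mathsf H,\qquad\mathsf T_{ll'}=\varphi_{l-l'},\qquad\mathsf H_{ll'}=\varphi_{l+l'}\qquad(l,l'\ge1).$$
For $E>E_0$ we have $\|\mathsf P_c\|<1$, $\mathsf T$ is positive definite, and $\mathsf H$ is of trace class. A walk with $j$ pieces has weight $1/j$ instead of $1/M$ when it is rooted on the axis. Therefore
$$\Lambda=\sum_{j\ge1}\frac1j\,\mathrm{Tr}\big(\mathsf P_c^j-\mathsf P_{-1}^j\big)=-\ln\det\big[(\mathsf T+c\mathsf H)(\mathsf T-\mathsf H)^{-1}\big].\tag{3.11}$$

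*(b) Positivity.* The matrix $\mathsf T-\mathsf H$ is convolution by $\varphi$ on odd sequences. Its inverse $\mathsf G$ has elements $\Gamma_{l-l'}-\Gamma_{l+l'}$, where $\Gamma_l$, the Fourier coefficient of $1/\varphi$, is the free lattice Green function along the axis. By the reflection principle, $\mathsf G_{ll'}$ counts walks from $(l,0)$ to $(l',0)$ whose first coordinate stays positive.

Thus $\mathsf G$ and $-\mathsf H_{ll'}=2Ee_{l+l'}$ have nonnegative expansions in $1/E$. Since $\mathsf T+c\mathsf H=\mathsf T-\mathsf H+2v\mathsf H$, Eq. (3.11) becomes
$$\Lambda=\sum_{m\ge1}\frac{(2v)^m}m\,\mathrm{Tr}\,(-\mathsf{GH})^m .$$
Every $d_M$ is therefore a polynomial in $v$ with nonnegative coefficients, and every power $v^m$ with $m\ge1$ occurs for some $M$. This gives $A_m>0$. The paths of two hard-core bosons are a subset of those of two free bosons, so $g(0,x)\ge0$. This proves (3.9).

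*(c) Spectrum.* Represent a sequence by $u(z)=\sum_{l\ge1}u_lz^l$. The equation $-\mathsf Hu=\lambda\mathsf Tu$ says that
$$\varphi(z)\,[\lambda u(z)+u(1/z)]\quad\text{contains no positive powers of }z.\tag{3.12}$$
The function $\varphi$ has simple poles at $0$ and $\infty$. It changes sign across two slits, $[r_2,r_1]\subset(0,1)$ and $[1/r_1,1/r_2]$, where $r_{1,2}+1/r_{1,2}=(E\mp2\tau_2)/\tau_1$.

A Möbius map of the unit disc takes the inner slit to $[0,r]$, with
$$r=\frac{r_1-r_2}{1-r_1r_2}=\frac{1-k'}{1+k'} .$$
The disc slit along $[0,r]$ is conformally equivalent to an annulus with radii $1$ and $\exp[-\pi K(\sqrt{1-r^2})/2K(r)]$.$^{18)}$ By Landen's transformation the latter equals $q$.

Let $\zeta(z)$ be the conformal map of our slit disc onto $q<|\zeta|<1$, with $\zeta(\bar z)=\overline{\zeta(z)}$. Extend it by reflection, $\zeta(1/z)=1/\zeta(z)$. The two banks of each slit go to complex conjugate points. Hence
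$$\Psi_j=(\zeta/q)^j+(q/\zeta)^j,\qquad j=1,2,\dots,$$
has no jump on the inner slit, and is analytic everywhere off the outer slit. Put
$$u_j=z\Psi_j'(z),\qquad\lambda_j=\frac2{q^{2j}+q^{-2j}},\qquad D(z)=\lambda_j\Psi_j(z)-\Psi_j(1/z).$$
The bracket in (3.12) is then $zD'(z)$. On the outer slit, $\zeta=e^{i\phi}/q$ and
$$D=(\lambda_jq^{-2j}-1)e^{ij\phi}+(\lambda_jq^{2j}-1)e^{-ij\phi}\ \propto\ \sin j\phi .$$
So $D$ changes sign across the slit, as $\varphi$ does, and near the slit $D$ is $\varphi$ times an analytic function. Consequently $\varphi zD'$ is analytic for $|z|\ge1$. It is bounded at infinity, since $zD'=O(1/z)$. This proves (3.12).

The $u_j$ are complete. Any polynomial in $z$ is analytic in $q<|\zeta|<|\zeta(\infty)|$ and takes equal values at $\zeta=qe^{\pm i\phi}$. Its Laurent series in $\zeta$ is therefore a constant plus a series in the $\Psi_j$. This series converges uniformly near $|z|=1$, because $|\zeta(\infty)|>1$. Applying $z\,d/dz$ shows that each $z^l$ is in the closed span of the $u_j$.

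The $\lambda_j$ thus form the whole spectrum of eigenvalues, and (3.11) gives
$$\Lambda=-\sum_{j\ge1}\ln\frac{1-c\lambda_j}{1+\lambda_j}=-\sum_{j\ge1}\ln\frac{1-2cq^{2j}+q^{4j}}{(1+q^{2j})^2}.\tag{3.13}$$
By the product formulas for the theta functions,$^{19)}$ this is (3.8). ∎

For example, $\Lambda=4v\,\tau_1^2\tau_2^2E^{-4}[1+8(\tau_1^2+\tau_2^2)E^{-2}]+O(E^{-8})$, which gives
$$I_0(4x)^2(1-g)=v\big(\tfrac83x^4+\tfrac{32}5x^6\big)+O(x^8).$$
At high temperature the hard core makes every anyon look like a fermion.

By (3.9), $g$ is strictly concave in $c$ at every temperature, and $g(\alpha,x)+g(1-\alpha,x)>1$ for $0<\alpha<1$. Case 1 has neither property, so it is never realized by these lattice anyons.

### *3.3) Low-Temperature Limit*

**Result 3.** *For fixed $0<\alpha<1$ and $x\to\infty$,*
$$g(\alpha,x)=\alpha(2-\alpha)+O(x^{-\alpha}).\tag{3.14}$$
*Moreover there is an $x_0$ such that the lattice assignment satisfies (3.1) for all $x\ge x_0$. Result 1 therefore applies to $g_h=g(\alpha,x_h)$ and $g_s=g(1-\alpha,x_s)$ for any fixed $x_h,x_s\ge x_0$.*

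*(a) The limit.* For $E\notin[-E_0,E_0]$ we have $k^2\notin[1,\infty]$, so $q$ is analytic with $|q|<1$. By (3.13), $\Lambda$ is analytic there. Write $q=e^{-\epsilon}$ and $\tilde q=e^{-\pi^2/\epsilon}=k'^2/16+O(k'^4)$. Jacobi's transformation$^{19)}$ reads
$$\theta_1(y,q)=\sqrt{\pi/\epsilon}\,\sum_{j\in\mathbb Z}(-1)^j\exp\big[-(y-(j+\tfrac12)\pi)^2/\epsilon\big].$$
Together with $\theta_2(0,q)=\theta_1(\pi/2,q)$ and $k'^2\propto E-E_0$, it gives
$$\Lambda=-\tfrac14(1-\alpha)^2\ln(E-E_0)+\text{const}+O(|E-E_0|^\alpha).$$
This is uniform for $|\arg(E-E_0)|\le3\pi/4$ and $Q$ near zero.

Invert the Laplace transform along the rays $\arg(E-E_0)=\pm3\pi/4$, joined by an arc of radius $1/x$. The result is
$$\Delta_Q(x)=e^{E_0x}\big[\tfrac14(1-\alpha)^2+O(x^{-\alpha})\big].$$
Other values of $Q$ are exponentially negligible by (3.10). Finally, $\int d^2Q\,e^{E_0x}/(2\pi)^2$ equals $4I_0(4x)^2$ up to exponentially small relative corrections. This proves (3.14).

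*(b) The inequality.* In terms of $v$, condition (3.1) is $A''>\frac\pi2A'^2$ on $(0,1)$. By (3.9), $|A|\le1$ in the unit disc. Vitali's theorem and (3.14) then show that $A$ converges on compact subsets, with its derivatives and Taylor coefficients, to
$$A_\infty=(2/\pi)^2\arcsin^2\sqrt v .$$
The strict margin in (3.6) gives the inequality on any interval $[0,v_1]$ with $v_1<1$, once $x$ is large.

It remains to treat $v$ near 1. Since $A_\infty(1)=1$ and $A(1)\le1$, we can fix $M$ so that $\sum_{m>M}A_m\le1/10$ for large $x$. Choose $v_1$ with $A_\infty'(v_1)>3M$. For large $x$ and $v\ge v_1$ we then have $A'\ge3M$, and so
$$B\equiv\sum_{m>M}mA_mv^{m-1}\ge A'-M\ge\tfrac23A' .$$
The Cauchy–Schwarz inequality, with $m^2\le2m(m-1)$ for $m\ge2$, gives $B^2\le\frac1{10}\cdot2A''$. Hence $A''\ge\frac{20}9A'^2>\frac\pi2A'^2$. ∎

At $T=0$ the lattice thus selects Case 2, and the intermediate phase of Case 1 disappears.

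### *3.4) Effect of Hard Cores*

Near the onset of the $u$-RVB state $x$ is small, and Result 3 does not apply. In this region we can dispense with the $g$-on approximation and use the anyons of Sec. 2.2 themselves. For a species of density $n$ define
$$p(c,x)=\limsup_{N\to\infty}\frac1N\ln\mathrm{Tr}\,e^{xV},\qquad s(c,\chi)=\inf_x\,[\,p(c,x)-4x\chi\,].$$
We keep (2.1), now with $S_h=s(c,\chi_h)$ at density $\delta$ and $S_s=s(-c,\chi_s/2)$ at density $\delta_s$. As in Ref. 5, the holons and the two kinds of spinons are coupled only through the mean fields. Put $a=n(1-n)$, and write $a_h$ and $a_s$ for its values at $\delta$ and $\delta_s$.

**Result 4.** *For each $0<\delta<1$ there is a $\chi_0>0$ with the following property, for all $T>0$ and $J\ge0$. At any fixed $(\chi_h,\chi_s)\ne(0,0)$ with $|\chi_\nu|\le\chi_0$,*
$$\mathcal F(c)>\frac{1+c}2\,\mathcal F(1)+\frac{1-c}2\,\mathcal F(-1)\qquad(|c|<1).\tag{3.15}$$
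*The optimum is thus slave boson or slave fermion, and*
$$\mathcal F(1)-\mathcal F(-1)=-\frac{8T}3\Big(\frac{\chi_h^4}{a_h^2}-\frac{\chi_s^4}{8a_s^2}\Big)+O(\chi^6).\tag{3.16}$$

*(a) Expansion at fixed configuration.* The statistical phases have infinite range. To control them we fix the initial configuration $\xi$ and study $U(\xi)=\ln\langle\xi|e^{xV}|\xi\rangle$.

Two hops on bonds without a common site commute, phases included, because the relative coordinate of the two particles sweeps a unit square or a segment that avoids the origin. Hence $\langle\xi|e^{xV}|\xi\rangle$ is the partition function of a gas of site-disjoint polymers, each a connected set of bonds. A polymer of $b$ bonds has a weight that depends on $\xi$, but its modulus is at most $(e^{|x|}-1)^b$.

For such weights and small complex $x$, the Kotecký–Preiss theorem$^{20)}$ states that the logarithm is analytic and is bounded by a constant times $N$. Only even orders occur, so
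$$U=\sum_{M=2,4,\dots}x^MU_M(\xi,c),\qquad|U_M|\le NC^M,$$
uniformly in $\xi$ and in $|c|\le1$.

A connected closed sequence of $M$ hops lies in a square of $(M+1)^2$ sites and encircles no particle outside it. Each hop subtends at most $\pi/2$ at any particle, so $|W|\le M(M+1)^2/2$. Thus $U_M$ is a polynomial in $c$ of at most this degree. By Markov's inequality, a polynomial of degree $d$ bounded by 1 on $[-1,1]$ has first and second derivatives bounded there by $d^2$ and $d^4$. The terms with $M\ge6$ therefore contribute only $O(Nx^6)$ to $\partial_cU$ and $\partial_c^2U$.

*(b) Fourth order.* The term $U_2$ is independent of $c$. In $U_4$, only four hops around one plaquette can have $W\ne0$. For each sense of rotation they are counted as follows.

| Particles on the plaquette | Orderings of the hops | $\lvert W\rvert$ | Number of plaquettes | Its mean per site at $x=0$ |
|---|---|---|---|---|
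| two, adjacent | 2 | 1 | $N_{\rm a}$ | $4a^2$ |
| two, diagonal | 4 | 1 | $N_{\rm d}$ | $2a^2$ |
| three | 1 | 2 | $N_3$ | $4n^3(1-n)$ |

Up to terms independent of $c$,
$$U_4=\tfrac1{12}\big[(2N_{\rm a}+4N_{\rm d})\,c+N_3(2c^2-1)\big].\tag{3.17}$$

Now sum over $\xi$ with weight $e^U$. For the uniform distribution at density $n$, a fixed deviation of $N_{\rm a}/N$, $N_{\rm d}/N$ or $N_3/N$ from its mean has a probability exponentially small in $N$. Since $U=O(Nx^2)$, these quantities still tend to the tabulated values as $N\to\infty$ and then $x\to0$.

The second derivative of $\ln\sum_\xi e^U$ is the mean of $\partial_c^2U$ plus the variance of $\partial_cU$. The variance is nonnegative and $\partial_c^2U_4=N_3/3$. For small $x$ and large $N$ the second derivative is therefore at least $Nn^3(1-n)x^4$. With $\theta=(1+c)/2$ this gives
$$p(c,x)\le\theta p(1,x)+(1-\theta)p(-1,x)-\tfrac12n^3(1-n)\,x^4(1-c^2).\tag{3.18}$$
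Likewise, integrating the mean of $\partial_cU$ over $c$ gives $p(1,x)-p(-1,x)=\frac83a^2x^4+o(x^4)$.

*(c) Fixed order parameter.* At $c=\pm1$ we have the spin-$\frac12$ XY model and free fermions, for which $p$ is even, convex and analytic near $x=0$.$^{21)}$ Expanding the Fermi gas at fixed density, with $\langle(2\gamma)^2\rangle=4$ and $\langle(2\gamma)^4\rangle=36$, and using (b), we obtain
$$p(\pm1,x)=p_0+2ax^2+b_\pm x^4+O(x^6),\qquad b_-=-\frac a2-a^2,\qquad b_+=-\frac a2+\frac53a^2 .$$
The infimum defining $s(\pm1,\chi)$ is attained at $x_\pm=\chi/a+O(\chi^3)$, and
$$s(\pm1,\chi)=p_0-\frac{2\chi^2}a+b_\pm\frac{\chi^4}{a^4}+O(\chi^6).\tag{3.19}$$
This yields (3.16).

For $|c|<1$ use the trial value $\bar x=\theta x_++(1-\theta)x_-$. We have
$$p(\pm1,\bar x)-4\bar x\chi=s(\pm1,\chi)+O\big((\bar x-x_\pm)^2\big).$$
The weighted sum of the two errors is $\theta(1-\theta)\,O((x_+-x_-)^2)=(1-c^2)\,O(\chi^6)$. Equation (3.18) then gives
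$$s(c,\chi)\le\theta s(1,\chi)+(1-\theta)s(-1,\chi)-(1-c^2)\Big[\frac{n^3(1-n)}{2a^4}\chi^4-O(\chi^6)\Big].$$
The square bracket is positive for small $\chi\ne0$. Adding the holon and spinon entropies proves (3.15), because the energy at fixed $\chi_\nu$ does not depend on $c$. ∎

The strict inequality comes from the term $N_3(2c^2-1)$ in (3.17). This is a ring exchange of three particles, which no assignment based on the two-body problem contains. At $\chi_h=\chi_s=0$ the hard-core free energy is independent of $\alpha$. The intermediate phase that BKFB found in Case 1 above the onset temperature thus has no counterpart.

### *3.5) Effect of $J$*

We can now locate the boundary between slave fermion and slave boson. By (3.19), the quadratic part of $\mathcal F$ is the same for both:
$$T\Big(\frac{2\chi_h^2}{a_h}+\frac{\chi_s^2}{a_s}\Big)-4t\chi_h\chi_s-2\tilde J\chi_s^2 .$$
It becomes unstable at the positive root $T_D$ of
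$$T_D^2=2\tilde Ja_sT_D+2t^2a_ha_s ,\tag{3.20}$$
along the direction $\chi_h=(ta_h/T_D)\chi_s$.

Since $a\le1/4$, both $b_\pm$ are negative and the quartic part of $\mathcal F$ is positive. The minimum in the region of small $\chi_\nu$ therefore grows continuously from zero below $T_D$. It belongs to the statistics with the smaller quartic term.

Put $y=2t^2a_ha_s/T_D^2$. By (3.16), slave boson is favored for $y>1/\sqrt2$ and slave fermion for $y<1/\sqrt2$. Equation (3.20) gives $(1-y)^2/y=2\tilde J^2a_s/(t^2a_h)$, and $a_h/a_s=4\delta/(1+\delta)$. Just below $T_D$ the optimum is thus slave fermion for $\delta<\delta_c$ and slave boson for $\delta>\delta_c$, where
$$\frac{\delta_c}{1+\delta_c}=\frac{9\,(4+3\sqrt2)}{128}\Big(\frac Jt\Big)^2 .\tag{3.21}$$
If the right side is at least $1/2$, slave fermion is favored throughout.

For $t/J=4$, Eq. (3.21) gives $\delta_c=0.038$. The corresponding boundary of BKFB in Case 2 is near $0.41$, and it depends only weakly on $J$. With hard cores, the slave fermion region at the onset exists only because of $J$. At $J=0$ slave boson is favored at every doping rate, which is also the conclusion of Mori's continuum calculation.$^{10)}$

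## 4. Summary and Discussions

The numerical phase diagram of BKFB gave two opposite answers on intermediate statistics, because the relation between $\alpha$ and $g$ on the lattice was unknown. Equations (3.7) and (3.8) supply this relation at all temperatures. It excludes Case 1 and reduces to Case 2 in the degenerate limit. For Case 2, the absence of intermediate statistics is now proved for all $T$, all $J$ and $\delta\le1/2$, a range which contains every statistics boundary that BKFB found in two dimensions. The proof also covers the exact lattice relation at low temperature.

Near $T_D$ the many-anyon problem has been treated without the $g$-on approximation. There the hard cores remove the intermediate phase instead of widening it, and for $t/J=4$ they reduce the slave fermion region by a factor of about ten.

These are exact statements about the two-dimensional $u$-RVB mean field theory, not about the $t$-$J$ model itself. The decoupling of the $J$ term and the neglect of mutual statistics are taken over from BKFB, and flux states and pairing are not included. In Result 3 the parameters $x_h$ and $x_s$ of the assignment are held fixed while $\alpha$ is varied. The constants $x_0$ and $\chi_0$ have not been evaluated. Equation (3.21) refers to the continuous onset, and a first-order jump to a state with large order parameters has not been excluded. Whether true lattice anyons at finite density can favor an intermediate statistics far below $T_D$ remains open.
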